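\documentclass[11pt]{amsart}
\usepackage{amssymb, enumerate, fullpage, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\D}{\Delta}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{Independence number of hypergraphs with few loose triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lo and Zhao asked whether, for $2\le \ell<k$, every $k$-graph on $n$ vertices with maximum $\ell$-degree at most $dn^{k-\ell-1}$ has an independent set of size $c(\frac nd\log\frac nd)^{1/(k-1)}$. This was known for $\ell=k-1$. For $\ell=k-2$, R\"odl, Sales, and Zhao proved the bound with $\log\log$ in place of $\log$. We give a positive answer for all $k$ and $\ell$. Consequently, the $\ell$-degree Tur\'an density of $K_t^k$ is $1-\Theta(\log t/t^{k-1})$ for every $2\le \ell<k$.

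The answer comes from a more general theorem: the logarithmic gain in the bound of Ajtai, Koml\'os, Pintz, Spencer, and Szemer\'edi requires only that loose triangles be rare. Together with a matching construction, this theorem also shows that the Ramsey number of the $3$-uniform loose triangle versus $K_t^3$ has order $t^{3/2}/\sqrt{\log t}$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{History and main results}

All edges of our hypergraphs have at least two vertices. A hypergraph has \emph{rank at most $k$} if its edges have at most $k$ vertices, and it is a \emph{$k$-graph} if they have exactly $k$. A vertex set is \emph{independent} if no edge lies inside it, and $\alpha(H)$ denotes the maximum size of an independent set in $H$.

Let $H$ have $n$ vertices. A \emph{$p$-random set} contains each vertex independently with probability $p$. The expected number of edges in such a set is
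\[
E_p(H)=\sum_{e\in H}p^{|e|},
\]
and deleting a vertex from each of them shows that
\begin{equation}\label{eq:spencer}
\alpha(H)\ge pn-E_p(H).
\end{equation}
For a $k$-graph of average degree $t^{k-1}\ge1$, the choice $p=1/t$ gives Spencer's bound $\alpha(H)\ge(1-1/k)n/t$ \cite{Sp}. Disjoint cliques show that its order cannot be improved in general. Without short cycles one gains a logarithmic factor. This was discovered for graphs in \cite{AKS} and extended to all $k$ as follows.

\begin{theorem}[Ajtai, Koml\'os, Pintz, Spencer, Szemer\'edi \cite{AKPSS}]\label{thm:AKPSS}
Every $k$-graph $H$ on $n$ vertices with girth at least five and average degree $t^{k-1}$, where $t\ge2$, satisfies $\alpha(H)=\Omega\left(\frac nt(\log t)^{1/(k-1)}\right)$.
\end{theorem}

For $k\ge3$, Duke, Lefmann, and R\"odl \cite{DLR} showed that it suffices for $H$ to be \emph{linear}, meaning that two edges share at most one vertex. The leading constant in Theorem~\ref{thm:AKPSS} has recently been improved by Dhawan, Methuku, and Vo \cite{DMV} and by Yu and Zhang \cite{YZ1}.

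Another way to exclude disjoint cliques is to bound $\D_\ell(H)$, the maximum number of edges through an $\ell$-set, for some $\ell\ge2$. Lo and Zhao \cite{LZ} raised the following question in the language of Tur\'an densities. We use the formulation from \cite{RSZ}.

\begin{problem}[Lo and Zhao \cite{LZ}]\label{pro:LZ}
Let $2\le\ell<k$. Does $\D_\ell(H)\le dn^{k-\ell-1}$ force an $n$-vertex $k$-graph $H$ to have $\alpha(H)=\Omega\left((\frac nd\log\frac nd)^{1/(k-1)}\right)$? Does it at least force $\alpha(H)/(\frac nd)^{1/(k-1)}\to\infty$ as $n/d\to\infty$?
\end{problem}

The hypothesis gets weaker as $\ell$ decreases. The case $\ell=k-1$ was settled by Kostochka, Mubayi, and Verstra\"ete \cite{KMV14} for $d<n/(\log n)^{3(k-1)^2}$, and the range of $d$ was extended in \cite{LZ}. For smaller $\ell$, many edges may share $k-1$ vertices, and sampling no longer leads to a linear hypergraph. The best previous result is the following.

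\begin{theorem}[R\"odl, Sales, Zhao \cite{RSZ}]\label{thm:RSZ}
For $k\ge4$, an $n$-vertex $k$-graph $H$ with $1\le \D_{k-2}(H)\le dn$ satisfies $\alpha(H)=\Omega\left((\frac nd\log\log\frac nd)^{1/(k-1)}\right)$.
\end{theorem}

They also obtained the full logarithm when the $(k-1)$-degrees avoid a certain interval \cite[Theorem 1.5]{RSZ}. For $\ell\le k-3$, even the second question in Problem~\ref{pro:LZ} appears to have been open. We solve the problem completely.

\begin{theorem}\label{thm:LZ}
Let $2\le\ell<k$ and $0<d<n$. Every $k$-graph $H$ on $n$ vertices with $1\le\D_\ell(H)\le dn^{k-\ell-1}$ satisfies
\[
\alpha(H)=\Omega\left(\Big(\frac nd\log\frac nd\Big)^{\frac1{k-1}}\right).
\]
More precisely, there is $\delta_0=\delta_0(k)>0$ such that if $\delta\le\delta_0$ and $1\le\D_\ell(H)\le\delta\binom{n-\ell}{k-\ell}$, then
\begin{equation}\label{eq:precise}
\alpha(H)\ge\left(\frac{k!}{540k^6}\cdot\frac1\delta\log\frac1\delta\right)^{\frac1{k-1}}.
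\end{equation}
\end{theorem}

The assumption $\D_\ell(H)\ge1$ only excludes the empty hypergraph. By Corollary~\ref{cor:turan} below, \eqref{eq:precise} has the right order. Its leading constant is $(1+o(1))k/\ee$ as $k\to\infty$, and this is best possible as well. For $\ell=k-1$ the same asymptotic constant was found in \cite{KMV14}.

The degree condition is needed only to bound the number of copies of one configuration. Three sets form a \emph{loose triangle} if their pairwise intersections are three distinct singletons. We write $H=\{H_2,\dots,H_k\}$, where $H_i$ consists of the edges of size $i$.

\begin{theorem}\label{thm:few}
Let $k\ge2$ and $2\le f\le t$. Let $H=\{H_2,\dots,H_k\}$ have $n$ vertices, and suppose that
\begin{enumerate}[(i)]
\item $|H_i|\le nt^{i-1}(\log f)^{\frac{k-i}{k-1}}$ for $2\le i\le k$;
\item for every $j$, at most $nt^{j-1}/f$ loose triangles of $H$ have exactly $j$ vertices.
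\end{enumerate}
Then $\alpha(H)=\Omega\left(\frac nt(\log f)^{1/(k-1)}\right)$.
\end{theorem}

In particular, \emph{Theorem~\ref{thm:AKPSS} holds for every $k$-graph without a loose triangle.} The closest earlier result is due to Li and Postle \cite{LP}. It bounds the chromatic number, but it requires a larger family of triangles to be absent or rare, including triangles whose edges overlap in several vertices.

\subsection{Other results and technical theorem}

Let $\mathrm{ex}_\ell(n,K_t^k)$ be the largest minimum $\ell$-degree of an $n$-vertex $k$-graph that does not contain the complete $k$-graph $K_t^k$. The \emph{$\ell$-degree Tur\'an density} is $\pi_\ell(K_t^k)=\lim_{n\to\infty}\mathrm{ex}_\ell(n,K_t^k)/\binom{n-\ell}{k-\ell}$, and this limit exists \cite{LM}. Lo and Zhao \cite{LZ} proved that $1-\pi_{k-1}(K_t^k)=\Theta(\log t/t^{k-1})$, while Theorem~\ref{thm:RSZ} gives $1-\pi_{k-2}(K_t^k)=\Omega(\log\log t/t^{k-1})$. We determine all remaining cases up to a factor polynomial in $k$.

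\begin{corollary}\label{cor:turan}
If $2\le\ell\le k-2$ and $t$ is sufficiently large in terms of $k$, then
\[
\frac{k!}{540k^6}\cdot\frac{\log t}{t^{k-1}}\le1-\pi_\ell(K_t^k)\le k\cdot k!\cdot\frac{\log t}{t^{k-1}}.
\]
\end{corollary}

Cooper and Mubayi \cite{CM} proved that $\chi(H)=O(t/(\log f)^{1/(k-1)})$ for $k$-graphs with $\D_1(H)\le t^{k-1}$ and $\D_i(H)\le t^{k-i}/f$ for \emph{all} $2\le i<k$. For the independence number, the condition with $i=2$ is enough. Taking $f=t^{\varepsilon}$ below also gives \cite[Theorem 1.7]{RSZ}, without its assumptions on $4$-cycles and on larger sets.

\begin{corollary}\label{cor:pair}
Let $k\ge3$ and $f\ge2$. Every $n$-vertex $k$-graph $H$ with $\D_1(H)\le t^{k-1}$ and $1\le\D_2(H)\le t^{k-2}/f$ satisfies $\alpha(H)=\Omega\left(\frac nt(\log f)^{1/(k-1)}\right)$.
\end{corollary}

The technical theorem of R\"odl, Sales, and Zhao \cite[Theorem 1.9]{RSZ} treats hypergraphs that satisfy five structural conditions, called the BOUQUET property. It also assumes bounds on $\D_{i-1}(H_i)$ and that $(\log n)^3\le t\le n^{1/4k}$. The next corollary keeps only their condition iii) and the graph case of their condition iv).

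\begin{corollary}\label{cor:bouquet}
Let $t$ be sufficiently large in terms of $k$. Let $H=\{H_2,\dots,H_k\}$ have $n$ vertices and satisfy $\D_1(H_i)\le t^{i-1}(\log t)^{\frac{k-i}{k-1}}$ for all $i$. If $H_2$ has no $4$-cycle and every loose triangle of $H$ has at least two edges in $H_2$, then $\alpha(H)=\Omega\left(\frac nt(\log t)^{1/(k-1)}\right)$.
\end{corollary}

Our last application concerns the Ramsey number $R(C_3^k,K_t^k)$. This is the least $n$ such that every $n$-vertex $k$-graph has a loose triangle or an independent set of size $t$. For $k\ge3$, Kostochka, Mubayi, and Verstra\"ete \cite{KMV13} proved that it is $O(t^{3/2})$ and at least $t^{3/2}/(\log t)^{3/4+o(1)}$, and they conjectured that it is $o(t^{3/2})$. Basu, Dhawan, and Methuku \cite{BDM} recently confirmed this with the bound $O(t^{3/2}/\sqrt{\log\log t})$. It was suggested in \cite{MMNV} that the order for $k=3$ is $t^{3/2}/(\log t)^{3/4}$. We improve both bounds and find that the exponent of the logarithm is $1/2$.

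\begin{theorem}\label{thm:ramsey}
We have $R(C_3^3,K_t^3)=\Theta\left(t^{3/2}/\sqrt{\log t}\right)$. For every fixed $k\ge4$,
\[
\frac{t^{3/2}}{(\log t)^{1/2+o(1)}}\le R(C_3^k,K_t^k)=O\left(\frac{t^{3/2}}{\sqrt{\log t}}\right).
\]
\end{theorem}

All our lower bounds on $\alpha(H)$ come from one inequality. Let
\[
T_p(H)=\sum p^{|e_1\cup e_2\cup e_3|},
\]
where the sum is over the loose triangles $\{e_1,e_2,e_3\}$ of $H$. When $T_p(H)$ is small, the cost of each edge in \eqref{eq:spencer} drops by a logarithmic factor.

\begin{theorem}\label{thm:main}
For every $k\ge2$ there is $f_0$ such that the following holds for all $f\ge f_0$ and $0<p\le1/f$. If $H$ has $n$ vertices, rank at most $k$, and $T_p(H)\le pn/f$, then
\[
\alpha(H)\ge\Big(1-\frac1k\Big)pn-\frac{20k^3}{\log f}\,E_p(H).
\]
\end{theorem}

The proof does not use the semi-random method. After a sampling step in the spirit of \cite{DLR}, we consider a random set in which each edge is allowed but costs a factor $\ee^{-\beta}$. We show that its expected number of edges is at most $O(\ee^{-\beta})$ times its entropy. This lets us send $\beta$ to infinity while losing little of the logarithm of the partition function.

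Several ingredients have precedents. Resampling a neighborhood in a random independent set goes back to Shearer \cite{Sh}, and was adapted to hypergraphs in \cite{KMV14} and by Verstra\"ete and Wilson \cite{VW}. Davies, Jenssen, Perkins, and Roberts \cite{DJPR} integrate such local estimates, with respect to the fugacity, to count independent sets. Measures that penalize edges are standard in the study of lower tails, see e.g.\ \cite{JPPS}. Our use of intersections of edges is modeled on the delta-system method \cite{Fu} and on \cite{KMV13}. Finally, Proposition~\ref{prop:partner}(ii) resembles the good orders of Yu and Zhang \cite{YZ2}. Their condition concerns the last two vertices of each edge, whereas we may choose any pair in it.

We do not determine the leading constant in Theorem~\ref{thm:LZ} for fixed $k$, or the $o(1)$ term in Theorem~\ref{thm:ramsey}. We also do not know whether Corollary~\ref{cor:pair} extends to the chromatic number.

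\medskip
Section~\ref{sec:LZ} derives Theorem~\ref{thm:LZ} and Corollary~\ref{cor:turan} from Theorem~\ref{thm:main}. Section~\ref{sec:pre} contains the preliminaries and the sampling step. Section~\ref{sec:key} reduces Theorem~\ref{thm:main} to a key lemma, which is proved in Section~\ref{sec:proof}. The two appendices contain the remaining applications.

\medskip
\textbf{Notation.} We identify a hypergraph with its edge set. We write $H[U]$ for the subhypergraph induced on $U$, and $i(H)$ for the number of independent sets of $H$. Logarithms are natural, $\ee$ is their base, and $[m]=\{1,\dots,m\}$. Implicit constants depend only on $k$ unless stated otherwise.

\section{Proofs of Theorem~\ref{thm:LZ} and Corollary~\ref{cor:turan}}\label{sec:LZ}

We begin with the corollary. Its upper bound comes from a variant of the blow-up constructions in \cite{KMV14,LZ}.

\begin{proof}[Proof of Corollary~\ref{cor:turan}]
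Let $c=k!/(540k^6)$ and $\delta=c\log t/t^{k-1}$. For large $t$ we have $\delta\le\min\{\delta_0,1/t\}$. By \eqref{eq:precise}, every $k$-graph on $n\ge t$ vertices with maximum $\ell$-degree at most $\delta\binom{n-\ell}{k-\ell}$ has an independent set of size $t$. Passing to complements gives $1-\pi_\ell(K_t^k)\ge\delta$.

For the upper bound, let $m=t^{k-1}$ and $\gamma=(k-1)k!\log t/t^{k-1}$. Let $F$ be the binomial random $k$-graph on $[m]$ with edge probability $\gamma$. With $s=t-k$, the expected number of independent $s$-sets in $F$ is at most
\[
\Big(\frac{\ee m}{s}\Big)^s\exp\left(-\gamma\binom sk\right)=t^{(k-2+o(1))s}\,t^{-(k-1-o(1))s}=o(1)
\]
as $t\to\infty$. Since $k-\ell\ge2$, each $\ell$-set has expected degree at least $m$. By Chernoff's bound and a union bound, we can fix $F$ with $\alpha(F)<t-k$ and $\D_\ell(F)\le(1+o(1))\gamma\binom{m}{k-\ell}$.

Let $n$ be a large multiple of $m$, and split $n$ vertices into $m$ equal classes indexed by $[m]$. Call a vertex \emph{alone} in a set if no other vertex of the set is in its class. Let $H$ have two kinds of edges: the $k$-sets whose classes form an edge of $F$, and the $k$-sets in which at most one vertex is alone.

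An independent set $I$ of $H$ meets at most $\alpha(F)$ classes. Moreover, fewer than $k$ of its vertices are not alone in $I$. Otherwise we could list these vertices class by class, and the first $k$ would form an edge of the second kind. Hence $\alpha(H)<t$.

Now fix an $\ell$-set $S$ and add a uniformly random set $R$ of $k-\ell$ further vertices. Then $S\cup R$ is an edge of the first kind with probability at most $(1+o(1))\gamma$. As $|R|\ge2$, it can be an edge of the second kind only if some vertex of $R$ is not alone in $S\cup R$. This has probability at most $k^2/m=o(\gamma)$. Thus $\D_\ell(H)\le\frac{k}{k-1}\gamma\binom{n-\ell}{k-\ell}$ for large $t$, and the complement of $H$ gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LZ}]
Since $\binom{n-\ell}{k-\ell}\ge(n/k)^{k-\ell}$, the first assertion follows from \eqref{eq:precise} with $\delta=k^kd/n$ when $n/d$ is large. When $n/d$ is bounded, it follows from $\alpha(H)\ge1$.

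We now prove \eqref{eq:precise}. By averaging, $|H|\le\delta n^k/k!$ and $1\le\D_2(H)\le\delta n^{k-2}$. In particular, $1/n\le\delta^{1/(k-2)}$. Put
\[
f=\delta^{-1/k^2},\qquad a=\left(\frac{k!\log f}{20k^4\delta}\right)^{\frac1{k-1}},\qquad p=\frac an .
\]
For small $\delta$ we have $f\ge f_0$ and $a\ge f^2$, and also
\[
p\le a\,\delta^{\frac1{k-2}}=O(\log f)\,\delta^{\frac1{(k-1)(k-2)}}\le\frac1f.
\]
A loose triangle has $3k-3$ vertices. It is determined by its three intersection vertices and an edge through each pair of them. Therefore
\[
T_p(H)\le n^3(\delta n^{k-2})^3p^{3k-3}=(\delta a^{k-1})^3=O\big((\log f)^3\big)\le\frac{pn}f.
\]
Finally, $E_p(H)\le\delta a^k/k!=a\log f/(20k^4)$. Theorem~\ref{thm:main} gives $\alpha(H)\ge(1-2/k)a$. This implies \eqref{eq:precise}, because $(1-2/k)^{k-1}\ge(1-2/k)^k\ge1/27$ for $k\ge3$.
\end{proof}

\section{Preliminary results and sampling}\label{sec:pre}

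\subsection{Preliminary results}

We write $\Ent$ for Shannon entropy with natural logarithms. We use the chain rule and the fact that further conditioning cannot increase entropy.

Let $G$ be a hypergraph on $N$ vertices. For $S\subseteq V(G)$, let $m(S)$ be the number of edges inside $S$. For $\beta\ge0$ put
\[
w(S)=\ee^{-\beta m(S)}\qquad\text{and}\qquad\Phi(\beta)=\log\sum_{S\subseteq V(G)}w(S).
\]
Let $I_\beta$ be the random set with $\mP(I_\beta=S)=w(S)\ee^{-\Phi(\beta)}$.

\begin{proposition}\label{prop:phi}
The function $\Phi$ has the following properties.
\begin{enumerate}[(i)]
\item It is nonnegative and nonincreasing, and $\Phi(\beta)\to\log i(G)$ as $\beta\to\infty$.
\item $\Phi'(\beta)=-\mE\, m(I_\beta)$ and $\Ent(I_\beta)=\Phi(\beta)+\beta\,\mE\, m(I_\beta)$.
\item $\Phi(\beta)\ge N\rho\log(1/\rho)-\beta E_\rho(G)$ for every $0<\rho<1$.
\end{enumerate}
\end{proposition}

\begin{proof}
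Parts (i) and (ii) follow directly from the definitions. For (iii), let $R$ be a $\rho$-random set and let $\nu$ be its distribution. By Jensen's inequality,
\[
\Phi(\beta)=\log\mE\,\frac{w(R)}{\nu(R)}\ge\Ent(R)-\beta\,\mE\, m(R)\ge N\rho\log\frac1\rho-\beta E_\rho(G).\qedhere
\]
\end{proof}

\subsection{Sampling}

An \emph{intersection set} of $G$ is a nonempty intersection of one or more edges. We call $G$ \emph{tame} if no three of its intersection sets form a loose triangle. A hypergraph without loose triangles need not be tame, but a random sample of it is close to being tame.

\begin{lemma}[Sampling Lemma]\label{lem:sample}
Let $H$ have rank at most $k$, let $0<\theta\le1/2$ and $0<q\le\theta^k/(4k)$, and let $U$ be a $q$-random set. One can choose $D\subseteq U$, depending on $U$, so that $H[U\setminus D]$ is tame and
\[
\mE|D|\le k4^k\theta\,E_q(H)+8^k\theta^{-3k}\,T_q(H).
\]
\end{lemma}

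\begin{proof}
For $F\subseteq H$ and $S\subseteq V(H)$, let $\mu_F(S)=\sum_{S\subseteq e\in F}q^{|e\setminus S|}$. Thus $\mu_F(\emptyset)=E_q(F)$. An edge has at most $2^k$ subsets, so every set $R$ satisfies
\begin{equation}\label{eq:mu}
\sum_{S\supseteq R}q^{|S\setminus R|}\mu_F(S)\le2^k\mu_F(R).
\end{equation}
We define three kinds of obstructions and bound the expected number of each inside $U$.

\smallskip
\emph{Overloaded sets.} A nonempty set $S$ is \emph{overloaded} if $\mu_H(S)>1/\theta$. By \eqref{eq:mu} with $R=\emptyset$, the expected number of overloaded sets in $U$ is at most $2^k\theta E_q(H)$. Let $F$ consist of the edges of $H$ that contain no overloaded set, and write $\mu=\mu_F$. Then
\begin{equation}\label{eq:spread}
\mu(S)\le1/\theta\qquad\text{for every }S\ne\emptyset.
\end{equation}

\smallskip
\emph{Bad pairs.} A nonempty set $S$ is \emph{$j$-heavy} if $\mu(S)\ge\theta^j$. Every edge of $F$ is $0$-heavy. A pair $(S,e)$ with $e\in F$ and $S\cap e\ne\emptyset$ is \emph{bad} if, for some $0\le j\le k-2$, the set $S$ is $j$-heavy but $S\cap e$ is not $(j+1)$-heavy.

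Fix $j$ and a nonempty set $R$ with $\mu(R)<\theta^{j+1}$. By \eqref{eq:mu},
\[
\sum_{S\supseteq R,\ S\text{ is $j$-heavy}}q^{|S\setminus R|}\le2^k\theta^{-j}\mu(R)\le2^k\theta.
\]
If $S\cap e=R$, then $q^{|S\cup e|}=q^{|R|}q^{|S\setminus R|}q^{|e\setminus R|}$. Hence the expected number of bad pairs with $S\cup e\subseteq U$ is at most
\[
(k-1)\sum_Rq^{|R|}\cdot2^k\theta\cdot\mu(R)\le(k-1)4^k\theta E_q(H),
\]
where we used \eqref{eq:mu} once more.

\smallskip
\emph{Heavy triangles.} A \emph{heavy triangle} is a loose triangle formed by $(k-1)$-heavy sets. Let $S$ be $(k-1)$-heavy, and let $R$ be a set of at most $2k$ vertices outside $S$. By \eqref{eq:spread},
\begin{equation}\label{eq:expand}
\sum_{S\subseteq e\in F,\ e\cap R=\emptyset}q^{|e\setminus S|}\ge\mu(S)-\sum_{v\in R}q\,\mu(S\cup\{v\})\ge\theta^{k-1}-\frac{2kq}\theta\ge\theta^k.
\end{equation}
Given a heavy triangle $(S_1,S_2,S_3)$, replace $S_1,S_2,S_3$ in turn by edges $e_i\supseteq S_i$. At each step, require the added vertices to avoid the other two current sets. The pairwise intersections do not change, so $(e_1,e_2,e_3)$ is a loose triangle of $H$. By \eqref{eq:expand}, the sum of $q^{|e_1\cup e_2\cup e_3|}$ over all choices is at least $\theta^{3k}q^{|S_1\cup S_2\cup S_3|}$. Each ordered loose triangle of $H$ arises from at most $8^k$ ordered heavy triangles. So the expected number of heavy triangles in $U$ is at most $8^k\theta^{-3k}T_q(H)$.

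\smallskip
Form $D$ by taking one vertex from each overloaded set, bad pair, and heavy triangle that lies inside $U$. Then $\mE|D|$ is as claimed. Let $G=H[U\setminus D]$. All edges of $G$ belong to $F$, and no bad pair lies inside $V(G)$. By induction on $j$, a nonempty intersection of $j+1$ edges of $G$ is therefore $j$-heavy, for $0\le j\le k-1$.

Every intersection set $S$ of $G$ is an intersection of at most $k$ edges. Indeed, take an edge $e\supseteq S$ and, for each vertex of $e\setminus S$, an edge that contains $S$ and misses this vertex. Thus all intersection sets of $G$ are $(k-1)$-heavy. No heavy triangle lies inside $V(G)$, so $G$ is tame.
\end{proof}

\subsection{Structural results}

We use tameness only through the following proposition.

\begin{proposition}\label{prop:partner}
Let $G$ be a tame hypergraph on $[N]$. There are sets $Y_1,\dots,Y_N$ such that
\begin{enumerate}[(i)]
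\item $Y_x\subseteq\{x+1,\dots,N\}$;
\item every edge not containing $x$ has at most one vertex in $Y_x$;
\item every edge contains two vertices $x,y$ with $y\in Y_x$.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{core} is an inclusion-minimal member of the family of intersection sets with at least two vertices. By minimality, an edge that shares two vertices with a core contains that core, and distinct cores share at most one vertex.

Let $Y_x$ consist of the second smallest vertices of the cores whose smallest vertex is $x$. Then (i) is clear, and (iii) holds because every edge contains a core.

For (ii), suppose that an edge $e$ with $x\notin e$ contains distinct $y,y'\in Y_x$. Let $C,C'$ be cores that give rise to $y,y'$. They are distinct, so $C\cap C'=\{x\}$. Neither is contained in $e$, so $C\cap e=\{y\}$ and $C'\cap e=\{y'\}$. Hence $C,C',e$ form a loose triangle, a contradiction.
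\end{proof}

\section{Key lemma and a proof of Theorem~\ref{thm:main}}\label{sec:key}

The key lemma says that a tame hypergraph has many independent sets.

\begin{lemma}\label{lem:key}
Let $G$ be a tame hypergraph of rank at most $k$ on $N$ vertices. For every $0<\rho<1$,
\[
\log i(G)\ge\Big(1-\frac1{2k}\Big)N\rho\log\frac1\rho-5k\,E_\rho(G).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $E_p(H)\le pn\log f$, since otherwise the asserted bound is negative. Put
\[
\lambda=f^{1/(4k^2)},\qquad q=\lambda p,\qquad\theta=\lambda^{-k},\qquad\rho=1/\lambda.
\]
In this proof, $o(1)$ denotes a function of $k$ and $f$ that tends to zero as $f\to\infty$.

For large $f$ we have $\theta\le1/2$ and $q\le\lambda^{1-4k^2}\le\theta^k/(4k)$. Let $U$ and $D$ be given by Lemma~\ref{lem:sample}, and let $G=H[U\setminus D]$. An edge has at most $k$ vertices and a loose triangle at most $3k-3$, so
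\[
\theta E_q(H)\le E_p(H)\le pn\log f,\qquad
\theta^{-3k}T_q(H)\le\lambda^{3k^2+3k-3}\,\frac{pn}{f}\le pn.
\]
Hence $\mE|D|=O(pn\log f)=o(1)\,qn$, and therefore $\rho\,\mE|V(G)|=(1-o(1))pn$. We also have $\mE\,E_\rho(G)\le E_{q\rho}(H)=E_p(H)$. Lemma~\ref{lem:key} now gives
\begin{equation}\label{eq:lower}
\mE\log i(G)\ge\Big(1-\frac1{2k}-o(1)\Big)pn\log\lambda-5k\,E_p(H).
\end{equation}

On the other hand, an independent set of $G$ has at most $\alpha(H)$ vertices. Thus
\[
i(G)\le\sum_{S\subseteq U}\rho^{|S|-\alpha(H)}=\lambda^{\alpha(H)}(1+\rho)^{|U|},
\]
and so $\mE\log i(G)\le\alpha(H)\log\lambda+pn$. Comparing this with \eqref{eq:lower}, we obtain
\[
\alpha(H)\ge\Big(1-\frac1{2k}-o(1)\Big)pn-\frac{5k}{\log\lambda}E_p(H).
\]
Since $\log\lambda=\log f/(4k^2)$, the theorem follows for large $f$.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:proof}

Let $V(G)=[N]$, and take the sets $Y_x$ from Proposition~\ref{prop:partner}. Fix $\beta\ge2$. Write $I=I_\beta$, and let $X_x$ be the indicator of $x\in I$.

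\subsection{Proof scheme}

For a vertex $x$ and a set $Y\subseteq Y_x$, let $m_{x,Y}(I)$ be the number of edges $e\subseteq I$ with $x\in e$ and $|e\cap Y|=1$. We prove two estimates.
\begin{description}
\item[Step 1] $\mE\,m_{x,Y}(I)\le3\ee^{-\beta}\Ent(X_x\mid X_1,\dots,X_{x-1})$ for all $x$ and all $Y\subseteq Y_x$.
\item[Step 2] $\mE\,m(I)\le9k\ee^{-\beta}\Ent(I)$.
\end{description}
The second estimate is a differential inequality for $\Phi$, and integrating it proves the lemma.

\subsection{Step 1}

Condition on the value of $J=I\setminus(Y\cup\{x\})$, and let $\xi=\mP(x\in I\mid J)>0$. For $y\in Y$, define
\[
a_y=\frac{w(J\cup\{y\})}{w(J)}\in(0,1],\qquad
r_y=\big|\{e\in G:\{x,y\}\subseteq e\subseteq J\cup\{x,y\}\}\big|.
\]
Let $A\subseteq Y$. An edge inside $J\cup A$ does not contain $x$, so by Proposition~\ref{prop:partner}(ii) it has at most one vertex in $A$. Consequently,
\begin{equation}\label{eq:without}
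w(J\cup A)=w(J)\prod_{y\in A}a_y.
\end{equation}
Next let $y\in Y\setminus A$. Adding $y$ to $J\cup A\cup\{x\}$ creates the edges through $y$ inside $J\cup\{y\}$, the $r_y$ edges counted above, and possibly others. Hence
\begin{equation}\label{eq:with}
w(J\cup A\cup\{x,y\})\le a_y\ee^{-\beta r_y}\,w(J\cup A\cup\{x\}).
\end{equation}

Using \eqref{eq:without}, \eqref{eq:with}, and $w(J\cup\{x\})\le w(J)$, we get
\[
\xi\le\frac{\sum_{A\subseteq Y}w(J\cup A\cup\{x\})}{\sum_{A\subseteq Y}w(J\cup A)}\le\prod_{y\in Y}\frac{1+a_y\ee^{-\beta r_y}}{1+a_y}.
\]
A factor with $r_y=0$ equals one. A factor with $r_y\ge1$ is at most
\[
1-\frac{a_y(1-\ee^{-\beta})}{1+a_y}\le1-\frac{a_y}3\le\ee^{-a_y/3},
\]
because $a_y\le1$ and $\beta\ge2$. It follows that
\begin{equation}\label{eq:self}
\sum_{y:\ r_y\ge1}a_y\le3\log\frac1\xi.
\end{equation}

Summing \eqref{eq:with} over $A\subseteq Y\setminus\{y\}$ gives $\mP(x,y\in I\mid J)\le a_y\ee^{-\beta r_y}\xi$. We also have $m_{x,Y}(I)=\sum_{y\in Y}r_yX_xX_y$, and $r\ee^{-\beta r}\le\ee^{-\beta}$ for all integers $r\ge1$. By \eqref{eq:self},
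\[
\mE\big(m_{x,Y}(I)\mid J\big)\le\xi\sum_{y\in Y}r_ya_y\ee^{-\beta r_y}\le3\ee^{-\beta}\,\xi\log\frac1\xi.
\]
The expectation of $\xi\log(1/\xi)$ over $J$ is at most $\Ent(X_x\mid J)$. By Proposition~\ref{prop:partner}(i), $J$ determines $X_1,\dots,X_{x-1}$. So $\Ent(X_x\mid J)\le\Ent(X_x\mid X_1,\dots,X_{x-1})$, which completes Step~1.

\subsection{Step 2}

For every fixed $Q\subseteq[N]$, Step 1 and the chain rule give
\begin{equation}\label{eq:Q}
\sum_{x\in[N]}\mE\,m_{x,Y_x\cap Q}(I)\le3\ee^{-\beta}\Ent(I).
\end{equation}
Now let $Q$ be a $(1/k)$-random set, independent of $I$. For an edge $e$, choose $x,y\in e$ with $y\in Y_x$, as in Proposition~\ref{prop:partner}(iii). With probability at least $\frac1k(1-\frac1k)^{k-1}\ge\frac1{3k}$, we have $Q\cap(e\setminus\{x\})=\{y\}$. In that case $e$ is counted by $m_{x,Y_x\cap Q}(I)$ whenever $e\subseteq I$. So the average over $Q$ of the left side of \eqref{eq:Q} is at least $\mE\,m(I)/(3k)$. This proves Step~2.

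\subsection{Completing the proof}

Let $\beta\ge5k$. Step 2 and Proposition~\ref{prop:phi}(ii) give
\[
\mE\,m(I_\beta)\le9k\ee^{-\beta}\big(\Phi(\beta)+\beta\,\mE\,m(I_\beta)\big).
\]
Since $9k\beta\ee^{-\beta}\le45k^2\ee^{-5k}\le1/2$, we deduce that
\[
-\Phi'(\beta)=\mE\,m(I_\beta)\le18k\ee^{-\beta}\Phi(\beta)\le18k\ee^{-\beta}\Phi(5k).
\]
Integrating from $5k$ to infinity, we obtain
\[
\log i(G)\ge\big(1-18k\ee^{-5k}\big)\Phi(5k)\ge\Big(1-\frac1{2k}\Big)\Phi(5k).
\]
The lemma now follows from Proposition~\ref{prop:phi}(iii). \qed

\section{Appendix A: Proofs of Theorem~\ref{thm:few} and Corollaries~\ref{cor:pair} and \ref{cor:bouquet}}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $f_1$ be large in terms of $k$, and let $c=\min\{1/(320k^3),\,1/(4\log f_1)\}$. Put $p=c(\log f)^{1/(k-1)}/t$, and note that $p\le1$. By (i),
\[
E_p(H)\le\sum_{i=2}^kc^{i-1}pn\log f\le2c\,pn\log f.
\]
If $f\le f_1$, then \eqref{eq:spencer} gives $\alpha(H)\ge pn/2$. If $f>f_1$, then $p\le(\log f)/f\le1/\sqrt f$, and by (ii),
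\[
T_p(H)\le\frac{pn}f\sum_{j=3}^{3k-3}(pt)^{j-1}\le\frac{3k(\log f)^3}f\,pn\le\frac{pn}{\sqrt f}.
\]
Theorem~\ref{thm:main}, with $\sqrt f$ in place of $f$, gives $\alpha(H)\ge(\frac12-80k^3c)pn\ge pn/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pair}]
To specify a loose triangle, choose a vertex, two edges through it, a further vertex in each of them, and an edge through these two vertices. So there are at most $nt^{2k-2}k^2\D_2(H)\le n(kt)^{3k-4}/f$ loose triangles. Since $\D_2(H)\ge1$, we have $f\le t^{k-2}$. Apply Theorem~\ref{thm:few} with $kt$ and $\max\{2,f^{1/(k-2)}\}$ in place of $t$ and $f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bouquet}]
A loose triangle on $j$ vertices consists of an edge $e\in H_{j-1}$ and a path of length two in $H_2$ between two vertices of $e$. As $H_2$ has no $4$-cycle, the ends of this path determine it. So there are at most $k^2|H_{j-1}|\le k^2nt^{j-2}\log t\le nt^{j-1}/\sqrt t$ such triangles. Apply Theorem~\ref{thm:few} with $2t$ and $\sqrt t$ in place of $t$ and $f$.
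\end{proof}

\section{Appendix B: Proof of Theorem~\ref{thm:ramsey}}

\subsection{The upper bound}

The following reduction is essentially due to Kostochka, Mubayi, and Verstra\"ete \cite{KMV13}, and it is also used in \cite{BDM}. We include a proof.

\begin{lemma}\label{lem:reduce}
Let $k\ge3$, and let $H$ be an $n$-vertex $k$-graph without loose triangles. There is a hypergraph $F=\{F_3,\dots,F_k\}$ on $V(H)$ without loose triangles such that $\alpha(F)\le\alpha(H)$, $|F|=O(n^2)$, and $|F_3|=O(n\alpha(H))$.
\end{lemma}

\begin{proof}
Call a set $S$ \emph{expandable} if, for every set $R$ of at most $2k$ vertices outside $S$, some edge of $H$ contains $S$ and avoids $R$. Edges are expandable. No three expandable sets form a loose triangle, since we could enlarge them to edges one at a time without changing their intersections. Also, the kernel of a sunflower with $2k+1$ expandable members is expandable, since any $R$ as above misses some member.

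Let $F$ consist of the inclusion-minimal members of the family of expandable sets with at least three vertices. Then $F$ has no loose triangle. Every edge of $H$ contains a member of $F$, so $\alpha(F)\le\alpha(H)$.

Call a pair \emph{light} if it is not expandable. By the sunflower lemma \cite{ER}, there is $K=K(k)$ such that any family of more than $K$ sets of size at most $k$ contains a sunflower with $2k+1$ members. A light pair lies in at most $K$ members of $F$. Otherwise it would lie in the kernel of such a sunflower in $F$. This kernel is expandable, so by minimality it has only two vertices, a contradiction. Every triple contains a light pair, because its three pairs form a loose triangle. Hence $|F|\le K\binom n2$.

Each member of $F_3$ can be written as $\{a,b,v\}$, where $ab$ is light and either
\begin{enumerate}[(1)]
\item $av$ is light, or
\item $av$ and $bv$ are both expandable.
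\end{enumerate}
Fix such a labeling for every member, and fix $a$. We count the members of each type with this $a$.

The pairs $bv$ from members of type (1) form a graph of maximum degree at most $K$. Take a maximum matching in this graph, and choose one vertex from each of its edges. An edge of $H$ inside the chosen set would form a loose triangle with two members of $F_3$ through $a$. So the matching has at most $\alpha(H)$ edges, and there are at most $2K\alpha(H)$ members of type (1).

Let $B$ be the set of vertices $b$ that occur in members of type (2). For each $b\in B$, fix one such member $\{a,b,v_b\}$. Since $av_b$ is expandable, $v_b\notin B$. Suppose that an edge $h\subseteq B$ of $H$ contains distinct vertices $b,b'$. If $v_b\ne v_{b'}$, then $h$, $\{a,b,v_b\}$, $\{a,b',v_{b'}\}$ form a loose triangle. If $v_b=v_{b'}$, then $h$, $\{b,v_b\}$, $\{b',v_b\}$ form one. Both are impossible, so $|B|\le\alpha(H)$, and there are at most $K\alpha(H)$ members of type (2). Summing over $a$ gives $|F_3|\le3Kn\alpha(H)$.
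\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:ramsey}]
Let $a=n^{2/3}(\log n)^{1/3}$ with $n$ large. It suffices to show that $\alpha(H)=\Omega(a)$ for every $n$-vertex $k$-graph $H$ without loose triangles. We may assume that $\alpha(H)\le a$. Take $F$ from Lemma~\ref{lem:reduce}, and let $p=ca/n$ for a small constant $c>0$. Then
\[
E_p(F)=O(nap^3+n^2p^4)=O(c^2\,pn\log n),
\]
where the implicit constant does not depend on $c$. As $T_p(F)=0$, Theorem~\ref{thm:main} with $f=n^{1/4}$ gives $\alpha(H)\ge\alpha(F)\ge(\frac12-O(c^2))pn$. This is at least $ca/4$ when $c$ is small enough.
\end{proof}

\subsection{The lower bound}

As in \cite{KMV13}, we place a random hypergraph without loose triangles on each line of a generalized quadrangle. The new step is to replace every point by $b$ copies first. Blow-ups by polylogarithmic factors also appear in the recent lower bounds for $R(3,t)$ \cite{CJMS,HHKP}.

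For every prime power $q$ there is a generalized quadrangle of order $(q,q)$ \cite{PT}. It has $(q+1)(q^2+1)$ points and equally many lines. Each line has $q+1$ points, and each point is on $q+1$ lines. Two points lie on at most one line, and three pairwise collinear points lie on a common line.

\begin{lemma}\label{lem:construction}
Let $k\ge3$ and $C=\lceil16k\log(3k)\rceil$. Let $\Gamma$ be a linear $(k-1)$-partite $(k-1)$-graph without loose triangles, with $c$ edges and with parts $W_1,\dots,W_{k-1}$ of size $b$. Let $q$ be a prime power and $n=b(q+1)(q^2+1)$. If $40kb\log n<c\le q/4$, then some $n$-vertex $k$-graph $H$ without loose triangles has $\alpha(H)<2Cb(q^2+1)$.
\end{lemma}

\begin{proof}
The vertices of $H$ are the pairs $(P,i)$, where $P$ is a point of the quadrangle and $i\in[b]$. For each line $L$, independently, make the following independent random choices.
\begin{itemize}
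\item Give each point of $L$ a uniform \emph{type} in $\{0,\dots,k-1\}$. Vertices of $L\times[b]$ inherit the types of their points.
\item Give each vertex of type $i\ge1$ a uniform \emph{label} in $W_i$.
\item Choose a uniform injection $\gamma\mapsto v_\gamma$ from the edge set of $\Gamma$ to $L\times[b]$.
\end{itemize}
For each $\gamma$ such that $v_\gamma$ has type $0$, put in $H_L$ all sets $\{v_\gamma,u_1,\dots,u_{k-1}\}$ in which $u_i$ has type $i$ and the labels of $u_1,\dots,u_{k-1}$ form $\gamma$. Let $H=\bigcup_LH_L$.

\smallskip
\emph{There is no loose triangle.} Suppose that $e_1,e_2,e_3$ form one. The vertices of an edge belong to distinct points of a line. So the three intersection vertices belong to three distinct, pairwise collinear points. These points lie on one line $L$, and hence $e_1,e_2,e_3\in H_L$. Let $\gamma_1,\gamma_2,\gamma_3$ be the corresponding edges of $\Gamma$.

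If these are all equal, then $e_1,e_2,e_3$ have a common vertex, which is impossible. If exactly two are equal, say $\gamma_1=\gamma_2\ne\gamma_3$, then the two intersection vertices in $e_3$ have distinct labels, and both labels lie in $\gamma_1\cap\gamma_3$. This contradicts linearity. If all three are distinct, then the intersection vertices have three distinct labels. By linearity $\gamma_1,\gamma_2,\gamma_3$ then form a loose triangle, again a contradiction.

\smallskip
\emph{Independent sets.} Fix a set $I$ of $s=2Cb(q^2+1)$ vertices. For a line $L$, let $j=j_L=|I\cap(L\times[b])|$. We claim that if $j\ge Cb$, then
\begin{equation}\label{eq:line}
\mP(I\text{ contains no edge of }H_L)\le\ee^{-x/5},\qquad\text{where }x=\frac{cj}{4kb(q+1)}.
\end{equation}

Call $\gamma\in\Gamma$ \emph{live} if each of its vertices is the label of some vertex of $I\cap(L\times[b])$. Call the types and labels \emph{good} if $I$ has at least $j/(2k)$ vertices of each type and at least $c/2$ edges of $\Gamma$ are live.

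Each point carries at most $b$ vertices of $I$. By Chernoff's bound, some type has fewer than $j/(2k)$ of them with probability at most $k\ee^{-j/(8kb)}$. If this does not happen, then a given $\gamma$ fails to be live with probability at most $k\ee^{-j/(2kb)}$. By Markov's inequality, the probability $\eta$ that the types and labels are not good satisfies
\[
\eta\le k\ee^{-j/(8kb)}+2k\ee^{-j/(2kb)}\le3k\ee^{-j/(8kb)}\le\ee^{-j/(16kb)}\le\min\{1/2,\ee^{-x}\}.
\]
Here we used $j\ge Cb$ and $c\le q/4$.

Given good types and labels, $I$ contains an edge of $H_L$ as soon as $v_\gamma$ is a type $0$ vertex of $I$ for some live $\gamma$. This fails with probability at most
\[
\Big(1-\frac{j}{2kb(q+1)}\Big)^{c/2}\le\ee^{-x}.
\]
So the probability in \eqref{eq:line} is at most $\eta+(1-\eta)\ee^{-x}$. For $x\le2$ this is at most $1-\frac12(1-\ee^{-x})\le1-x/5$, and for $x>2$ it is at most $2\ee^{-x}$. In both cases \eqref{eq:line} follows.

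We have $\sum_Lj_L=(q+1)s$. The lines with $j_L<Cb$ contribute at most $Cb(q+1)(q^2+1)=(q+1)s/2$ to this sum. Multiplying \eqref{eq:line} over the other lines, we find that $I$ is independent with probability at most $\exp(-cs/(40kb))<n^{-s}$. A union bound over $I$ completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:ramsey}]
Let $t$ be large. Suppose that $\Gamma$ is as in Lemma~\ref{lem:construction}, with $c\ge81kb\log t$ and $b\le(\log t)^{4}$. Let $q$ be the largest power of two with $2Cb(q^2+1)\le t$. Then $q=\Theta(\sqrt{t/b})$, so $c\le b^2\le q/4$ and $n=\Theta(t^{3/2}/\sqrt b)\le t^2$. Lemma~\ref{lem:construction} applies and gives
\begin{equation}\label{eq:R}
R(C_3^k,K_t^k)=\Omega\big(t^{3/2}/\sqrt b\big).
\end{equation}
For $k=3$, take $\Gamma=K_{b,b}$ with $b=\lceil243\log t\rceil$.

For $k\ge4$ we use the standard construction from Behrend's spheres \cite{Be,EFR}. Fix an integer $D\ge3$. For every $m$, some set $A\subseteq[m]^D$ with $|A|\ge m^{D-2}/D$ lies on a sphere centered at the origin. Let $W_i=\{i\}\times[km]^D$, and let the edges of $\Gamma$ be
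\[
\{(i,z+ia):1\le i\le k-1\}\qquad\text{for }z\in[m]^D\text{ and }a\in A.
\]
Two vertices of an edge determine $z$ and $a$, so $\Gamma$ is linear. Suppose that a loose triangle has its intersection vertices in parts $i_1<i_2<i_3$. The vectors $a,a',a''\in A$ of its edges then satisfy
\[
(i_2-i_1)a+(i_3-i_2)a'=(i_3-i_1)a''.
\]
Strict convexity forces $a=a'=a''$, so the edges coincide, a contradiction.

Here $b=(km)^D$ and $c/b\ge m^{D-2}/(Dk^D)$. We can therefore achieve $c\ge81kb\log t$ with $b=O((\log t)^{D/(D-2)})$, where the implicit constant depends on $k$ and $D$. Since $D$ is arbitrary, \eqref{eq:R} gives the required bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKPSS} M.~Ajtai, J.~Koml\'os, J.~Pintz, J.~Spencer, and E.~Szemer\'edi, \emph{Extremal uncrowded hypergraphs}, J. Combin. Theory Ser. A 32 (1982), 321--335.

\bibitem{AKS} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi, \emph{A note on Ramsey numbers}, J. Combin. Theory Ser. A 29 (1980), 354--360.

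\bibitem{BDM} A.~Basu, A.~Dhawan, and A.~Methuku, \emph{Ramsey numbers of loose triangles versus cliques}, arXiv:2611.16957.

\bibitem{Be} F.~A.~Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. 32 (1946), 331--332.

\bibitem{CJMS} M.~Campos, M.~Jenssen, M.~Michelen, and J.~Sahasrabudhe, \emph{A new lower bound for the Ramsey numbers $R(3,k)$}, arXiv:2505.13371.

\bibitem{CM} J.~Cooper and D.~Mubayi, \emph{Coloring sparse hypergraphs}, SIAM J. Discrete Math. 30 (2016), 1165--1180.

\bibitem{DJPR} E.~Davies, M.~Jenssen, W.~Perkins, and B.~Roberts, \emph{On the average size of independent sets in triangle-free graphs}, Proc. Amer. Math. Soc. 146 (2018), 111--124.

\bibitem{DMV} A.~Dhawan, A.~Methuku, and M.-Q.~Vo, \emph{List coloring uncrowded hypergraphs at the shattering threshold}, arXiv:2606.18048.

\bibitem{DLR} R.~A.~Duke, H.~Lefmann, and V.~R\"odl, \emph{On uncrowded hypergraphs}, Random Structures Algorithms 6 (1995), 209--212.

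\bibitem{EFR} P.~Erd\H{o}s, P.~Frankl, and V.~R\"odl, \emph{The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent}, Graphs Combin. 2 (1986), 113--121.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado, \emph{Intersection theorems for systems of sets}, J. London Math. Soc. 35 (1960), 85--90.

\bibitem{Fu} Z.~F\"uredi, \emph{On finite set-systems whose every intersection is a kernel of a star}, Discrete Math. 47 (1983), 129--132.

\bibitem{HHKP} Z.~Hefty, P.~Horn, D.~King, and F.~Pfender, \emph{Improving $R(3,k)$ in just two bites}, arXiv:2510.19718.

\bibitem{JPPS} M.~Jenssen, W.~Perkins, A.~Potukuchi, and M.~Simkin, \emph{Lower tails for triangles inside the critical window}, arXiv:2411.18563.

\bibitem{KMV13} A.~Kostochka, D.~Mubayi, and J.~Verstra\"ete, \emph{Hypergraph Ramsey numbers: triangles versus cliques}, J. Combin. Theory Ser. A 120 (2013), 1491--1507.

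\bibitem{KMV14} A.~Kostochka, D.~Mubayi, and J.~Verstra\"ete, \emph{On independent sets in hypergraphs}, Random Structures Algorithms 44 (2014), 224--239.

\bibitem{LP} L.~Li and L.~Postle, \emph{The chromatic number of triangle-free hypergraphs}, arXiv:2202.02839.

\bibitem{LM} A.~Lo and K.~Markstr\"om, \emph{$\ell$-degree Tur\'an density}, SIAM J. Discrete Math. 28 (2014), 1214--1225.

\bibitem{LZ} A.~Lo and Y.~Zhao, \emph{Codegree Tur\'an density of complete $r$-uniform hypergraphs}, SIAM J. Discrete Math. 32 (2018), 1154--1158.

\bibitem{MMNV} S.~Mattheus, D.~Mubayi, J.~Nie, and J.~Verstra\"ete, \emph{Off-diagonal Ramsey numbers for slowly growing hypergraphs}, Random Structures Algorithms 66 (2025).

\bibitem{PT} S.~E.~Payne and J.~A.~Thas, \emph{Finite generalized quadrangles}, second ed., European Mathematical Society, 2009.

\bibitem{RSZ} V.~R\"odl, M.~Sales, and Y.~Zhao, \emph{Independence number of hypergraphs under degree conditions}, arXiv:2205.02877.

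\bibitem{Sh} J.~B.~Shearer, \emph{On the independence number of sparse graphs}, Random Structures Algorithms 7 (1995), 269--271.

\bibitem{Sp} J.~Spencer, \emph{Tur\'an's theorem for $k$-graphs}, Discrete Math. 2 (1972), 183--186.

\bibitem{VW} J.~Verstra\"ete and C.~Wilson, \emph{Independent sets in hypergraphs}, Random Structures Algorithms 68 (2026); arXiv:2409.19908.

\bibitem{YZ1} J.~Yu and J.~Zhang, \emph{On independent sets in uncrowded uniform hypergraphs}, arXiv:2606.18171.

\bibitem{YZ2} J.~Yu and J.~Zhang, \emph{Random independent sets in triangle-free and linear Berge-$C_4$-free hypergraphs}, arXiv:2610.06499.

\end{thebibliography}

\end{document}
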